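\documentclass[11pt]{scrartcl}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\abssec}[1]{\noindent\normalsize {\bfseries #1\quad }\ignorespaces}
\renewenvironment{abstract}{\abssec{Abstract}}{\par\vspace{.1in}}
\newenvironment{AMSMOS}{\abssec{AMS subject classification}}{\par\vspace{.1in}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{\LARGE A finite element method with best approximation in $L^2$ \\
  for the Poisson equation with $L^2$ boundary data \\ in non-convex polytopes}
\author{Claude}
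\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  For the Poisson equation with $L^2$ Dirichlet data, standard finite
  elements lose the convergence order $1/2$ in non-convex domains, and
  the known remedies are two-dimensional. We multiply the test
  functions by one positive function which depends neither on the data
  nor on the mesh. Up to a constant and to data oscillation, the
  resulting method gives the best approximation in $L^2(\Omega)$, on
  every Lipschitz polytope in every dimension $d\ge2$. The order $1/2$
  on quasi-uniform meshes follows. On boundary concentrated meshes with
  $N$ unknowns the error is $O(N^{-1/(2d-2)})$, and no linear space of
  dimension $N$ gives a better order.
\end{abstract}

\begin{AMSMOS}
  65N30; 65N15; 35J25
\end{AMSMOS}

\section{Introduction}

We are concerned with the Dirichlet problem
\begin{align}\label{eq:bvp}
  -\Delta y&=f\quad\text{in }\Omega, & y&=u\quad\text{on }\Gamma=\partial\Omega,
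\end{align}
where $f\in H^{-1}(\Omega)$ and $u\in L^2(\Gamma)$. Here
$\Omega\subset\R^d$, $d\ge2$, is a Lipschitz polytope, that is, a
bounded domain which lies locally above a Lipschitz graph and whose
closure is a finite union of simplices. Data of this kind are typical
of Dirichlet boundary control \cite{FK}.

The solution is understood in the very weak sense,
\begin{align}\label{eq:veryweak}
  y\in L^2(\Omega):\quad (y,\Delta v)_\Omega=(u,\partial_nv)_\Gamma-(f,v)_\Omega
  \quad\forall v\in V,
\end{align}
with $V:=\{v\in H^1_0(\Omega):\Delta v\in L^2(\Omega)\}$. This problem
is well posed because
$\|\partial_nv\|_{L^2(\Gamma)}\le C\|\Delta v\|_{L^2(\Omega)}$ on $V$,
see \cite[Chapter 5]{Necas}. For $u\in H^{1/2}(\Gamma)$ its solution is
the usual weak one.

The standard discretization imposes a projection of $u$ as boundary
condition \cite{Berggren,ANP16}. On quasi-uniform meshes it converges
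in $L^2(\Omega)$ with order $1/2$ if $\Omega$ is convex. In a polygon
with largest angle $\omega>\pi$ the order drops to almost
$\pi/\omega-1/2$, although the finite element space still approximates
$y$ with order $1/2$. Apel, Nicaise, and Pfefferer restored the
estimate
\begin{align}\label{eq:half}
  \|y-z_h\|_{L^2(\Omega)}\le Ch^{1/2}
  \left(h^{1/2}\|f\|_{H^{-1}(\Omega)}+\|u\|_{L^2(\Gamma)}\right)
\end{align}
for polygons, first by a dual singular complement method \cite{ANP15}
and then also by mesh grading \cite{ANP17}. Both methods use
$N\sim h^{-2}$ unknowns. The three-dimensional case is left open in
\cite{ANP17}, where it is pointed out that the complement of
$H^2(\Omega)\cap H^1_0(\Omega)$ in $V$ is then in general infinite
dimensional. The mixed method of Gao, Huang, and Xie \cite{GHX} covers
non-convex polyhedra, but with the reduced order. We are not aware of
an earlier finite element method for which \eqref{eq:half} is proved in
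general polyhedra.

To describe our method, let $\mathcal T_h$ be a conforming simplicial
mesh with a \emph{mesh size function} $h:\bar\Omega\to(0,\infty)$. By
this we mean that
\begin{align}\label{eq:mesh}
  \sigma^{-1}h(x)\le\rho_T\le\diam T\le\sigma h(x)\quad\forall x\in T\in\mathcal T_h,
  \qquad |h(x)-h(x')|\le\mu|x-x'|,
\end{align}
where $\rho_T$ is the inradius of $T$. Quasi-uniform meshes correspond
to constant $h$ and $\mu=0$. Let $Y_h\subset H^1(\Omega)$ consist of
the continuous piecewise polynomials of degree $p\ge1$, without
boundary conditions. Fix any $\psi\in C_c^\infty(\Omega)$ with
$\psi\ge0$, $\psi\not\equiv0$, and define the \emph{weight function}
$\phi$ and its flux $\kappa$ by
\begin{align*}
  \phi\in H^1_0(\Omega):\quad-\Delta\phi=\psi,\qquad
  \kappa:=-\partial_n\phi\in L^2(\Gamma).
\end{align*}
Then $\phi>0$ and $\kappa\ge0$. Testing \eqref{eq:bvp} with $\phi w_h$
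leads to the problem
\begin{align}\label{eq:method}
  z_h\in Y_h:\quad a(z_h,w_h)=(f,\phi w_h)_\Omega+(\kappa u,w_h)_\Gamma
  \quad\forall w_h\in Y_h,
\end{align}
with
\begin{align*}
  a(z,w):=(\phi\nabla z-z\nabla\phi,\nabla w)_\Omega+(\psi z,w)_\Omega.
\end{align*}
This is a square system with the sparsity pattern of the usual
stiffness matrix. It involves no singular exponents and no
regularization of $u$.

Our main result, Theorem \ref{thm:main}, states that for $\mu\le\mu_0$
\begin{align}\label{eq:best}
  \|y-z_h\|_{L^2(\Omega)}\le
  C\Big(\inf_{\chi\in Y_h}\|y-\chi\|_{L^2(\Omega)}+\osc_h(f)\Big).
\end{align}
The oscillation term is defined in \eqref{eq:osc}. It vanishes if $f$
is a piecewise polynomial of degree $p$, and it is at most
$Ch\|f\|_{H^{-1}(\Omega)}$ for constant $h$. In particular,
\eqref{eq:half} holds on quasi-uniform meshes in every dimension. On
meshes concentrated at the boundary we obtain, for $f\in L^2(\Omega)$
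and $N=\dim Y_h$,
\begin{align}\label{eq:Nrate}
  \|y-z_h\|_{L^2(\Omega)}\le CN^{-1/(2d-2)}
  \left(\|f\|_{L^2(\Omega)}+\|u\|_{L^2(\Gamma)}\right),
\end{align}
and we show that this order is optimal. In polygons it is $N^{-1/2}$,
compared with $N^{-1/4}$ in \cite{ANP15,ANP17}. For $d\le3$ both
\eqref{eq:half} and \eqref{eq:Nrate} persist when $\phi$ is replaced by
a finite element approximation with $o(N)$ unknowns.

The method works because the single function $\phi$ carries all the
relevant singularities of $V$: for $v\in V$, the quotient $v/\phi$ has
second derivatives in $L^2$ with weight $\phi^2$ (Theorem
\ref{thm:quotient}). Several ideas behind it have a history. Singular
test functions are used in \cite{BD,CH,ANP15}, and energy correction
\cite{ERW} is another way to remove pollution in polygons. Products of
piecewise polynomials with a function vanishing on $\Gamma$ serve to
impose boundary conditions in Kantorovich's method and in \cite{HRW}.
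Division by a positive solution is the ground state transform, see
\cite{DS}. Our stability proof follows the pattern of superapproximation
and duality from \cite{NS}, and mild grading conditions as in
\eqref{eq:mesh} appear in \cite{DemSt}. Boundary concentrated meshes
are due to \cite{KM}; they were applied to irregular Dirichlet data in
convex polygons in \cite{PW}. The present paper is theoretical. It
contains no numerical experiments, and we count unknowns rather than
operations.

\section{Analytical background and regularity of quotients}

We write $\|\cdot\|_G$ for the $L^2(G)$-norm and omit the index
$\Omega$ in norms and scalar products. The constants hidden in
$\lesssim$ and $\sim$ depend on $\Omega$ and $\psi$, and from Section
\ref{sec:fem} on also on $\sigma$ and $p$. Let
$\Omega(x,t):=\Omega\cap B(x,t)$ and $\delta(x):=\dist(x,\Gamma)$.

Fix a triangulation of $\bar\Omega$, unrelated to $\mathcal T_h$, and
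let $\Gamma_j$ be the union of its $j$-dimensional simplices contained
in $\Gamma$. With $r_j:=\dist(\cdot,\Gamma_j)$ and
$r_{-1}:=\diam\Omega$ we have
\[
  \delta=r_{d-1}\le r:=r_{d-2}\le\dots\le r_0\le r_{-1}.
\]
There is $c_0\in(0,1]$ such that, for $\xi\in\Gamma_j$, the domain
coincides in $B(\xi,c_0r_{j-1}(\xi))$ with $\xi+\mathcal C$, where
$\mathcal C$ is one of finitely many Lipschitz cones. For $j=d-1$ the
cone is a half-space.

We use the following facts about Lipschitz domains, see \cite{JK82}.
Two points at distance $\gtrsim t$ from $\Gamma$ and $\lesssim t$ from
each other are joined by a Harnack chain of boundedly many balls of
radius $\sim t$. Moreover, there are $A\ge2$ and $t_0>0$ such that for
$\xi\in\Gamma$ and $t\le t_0$ there is $x^*\in\Omega(\xi,t)$ with
$\delta(x^*)\ge t/A$ and with the following property. If $U_1\ge0$ and
$U_2>0$ are harmonic in $\Omega(\xi,At)$ and vanish continuously on
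$\Gamma\cap B(\xi,At)$, then
\begin{align}\label{eq:bhp}
  U_1\lesssim U_1(x^*),\qquad
  \frac{U_1}{U_2}\lesssim\frac{U_1(x^*)}{U_2(x^*)}\qquad\text{in }\Omega(\xi,t).
\end{align}
These are Carleson's estimate and the boundary Harnack principle. We
take $t_0$ so small that $\psi=0$ in $\{\delta\le At_0\}$. Hence
\eqref{eq:bhp} applies to $\phi$.

The size of $\phi$ and of its gradient at the scale $t\ge0$ is
described by
\begin{align*}
  \Phi(x,t):=\sup_{\Omega(x,t)}\phi,\quad
  \delta_t:=\max(\delta,t),\quad
  \Phi_t(x):=\Phi(x,\delta_t(x)),\quad
  k_t:=\frac{\Phi_t}{\delta_t},\quad k:=k_0.
\end{align*}
If $t$ is a function, then $k_t(x)$ means $k_{t(x)}(x)$, and likewise
for $\delta_t$ and $\Phi_t$.

\begin{lemma}\label{lem:phi}
  The weight function has the following properties.
  \begin{itemize}
  \item[(a)] $\Phi(x,2t)\lesssim\Phi(x,t)$, $k\sim\phi/\delta$, and
    $|\nabla\phi|\lesssim k$. Consequently,
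    $\Phi_t(x)\sim\Phi_{t'}(x')$ and $k_t(x)\sim k_{t'}(x')$ whenever
    $|x-x'|\lesssim\delta_t(x)\sim\delta_{t'}(x')$.
  \item[(b)] $k_t(x)\sim k(x)$ for $t\le r(x)$.
  \item[(c)] $\|k\|_{\Omega(x,t)}\lesssim t^{d/2}k_t(x)$.
  \item[(d)] Let $\xi\in\Gamma$ and $t\le t_0$. If $U$ is harmonic in
    $\Omega(\xi,At)$, continuous in its closure, and zero on $\Gamma$,
    then $\Phi(\xi,t)\,|U/\phi|\lesssim\sup_{\Omega(\xi,At)}|U|$ in
    $\Omega(\xi,t)$.
  \end{itemize}
\end{lemma}

\begin{proof}
  (a) We may assume $t\le\diam\Omega$. There is $x'\in\Omega(x,t)$ with
  $\delta(x')\sim\delta_t(x)$, and we take $x'=x$ if $t\le\delta(x)$.
  Carleson's estimate and Harnack chains give
  $\Phi(x,2\delta_t(x))\lesssim\phi(x')$; if $\delta_t(x)\gtrsim1$,
  both sides are simply $\sim1$. This proves the first two claims. The
  third is the interior gradient estimate.

  (b) By (a) we may assume $\delta(x)\le ct$ with a small constant $c$.
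  Around the boundary point nearest to $x$, the domain is then a half
  ball of radius $\sim t$ in which $\phi$ is harmonic. We compare
  $\phi$ with the distance to the flat part by means of \eqref{eq:bhp}.

  (c) For $t\le\delta(x)/2$ this follows from (a). Otherwise let
  $\zeta$ be a cut-off function for $B(x,t)$ with support in $B(x,2t)$.
  Hardy's inequality yields
  \[
    \|\zeta\phi/\delta\|^2\lesssim\|\nabla(\zeta\phi)\|^2
    =\|\phi\nabla\zeta\|^2+(\psi\phi,\zeta^2)\lesssim t^{d-2}\Phi(x,2t)^2,
  \]
  because the term with $\psi$ occurs only if $t\gtrsim1$.

  (d) Apply \eqref{eq:bhp} with $U_2=\phi$ and with the harmonic
  function $U_1\ge|U|$ which has the boundary values $|U|$ on
  $\partial\Omega(\xi,At)$.
\end{proof}

A harmonic function vanishing on $\Gamma$ may decay more slowly than
linearly at the boundary. The next lemma shows that it decays faster
than linearly once a suitable multiple of $\phi$ is subtracted.

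\begin{lemma}\label{lem:decay}
  There is $\epsilon\in(0,\frac12]$ with the following property. Let
  $x\in\Omega$ and $\delta(x)\le t\le t_0$. Let $v$ be harmonic in
  $\Omega(x,t)$ and vanish continuously on $\Gamma\cap B(x,t)$, and let
  $w=v/\phi$ be bounded. Then
  \[
    F(s):=k_s(x)\Big(\sup_{\Omega(x,s)}w-\inf_{\Omega(x,s)}w\Big)
  \]
  satisfies, for $\delta(x)\le s\le s'\le t$,
  \begin{align}
    F(s)&\lesssim(s/s')^{2\epsilon}F(s'),\label{eq:decay1}\\
    F(s)&\lesssim(s/s')\,F(s')\qquad\text{if }s'\le r(x).\label{eq:decay2}
  \end{align}
\end{lemma}

\begin{proof}
  For each of the cones $\mathcal C$ let $\lambda_i(\lambda_i+d-2)$,
  $0<\lambda_1<\lambda_2\le\dots$, be the Dirichlet eigenvalues of the
  Laplace--Beltrami operator on $\mathcal C\cap\mathbb S^{d-1}$, with
  eigenfunctions $\varphi_i$ and $\varphi_1>0$. Some nontrivial
  combination of $\varphi_1$ and $\varphi_2$ has mean value zero.
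  Extended by zero, it vanishes on an open subset of $\mathbb S^{d-1}$
  and is therefore not a spherical harmonic of degree one. Its Rayleigh
  quotient thus exceeds $d-1$, which means $\lambda_2>1$. For the
  half-space we have $\lambda_2=2$. Let $1+2\epsilon$ be the smallest
  of the numbers $\lambda_2$.

  The points $r_j(x)$ divide $[s,s']$ into at most $d$ intervals. So it
  suffices to prove
  \begin{align}\label{eq:onecone}
    sF(s)\lesssim(s/s')^{\lambda_2}\,s'F(s')
    \qquad\text{for }r_j(x)\le s\le s'\le r_{j-1}(x),
  \end{align}
  where $\lambda_2$ belongs to a cone at a point of $\Gamma_j$. Since
  $sF(s)$ is nondecreasing, we may assume $s\le cs'$ with a small
  constant $c$. Let $\xi\in\Gamma_j$ be nearest to $x$. Then
  $|x-\xi|\le s$ and $r_{j-1}(\xi)\ge s'/2$. With $R:=c_0s'/2$, the set
  $\Omega(\xi,R)$ is a truncated cone whose closure lies in $B(x,s')$.

  Choose the constant $\bar w$ such that $U:=v-\bar w\phi$ is
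  orthogonal to $\varphi_1$ on $\Omega\cap\partial B(\xi,R)$. Then
  $\bar w$ is a mean value of $w$ with the positive weight
  $\phi\varphi_1$, and so $|U|\le s'F(s')$ in $\Omega(x,s')$. By
  separation of variables,
  \[
    U(\xi+\varrho\vartheta)=\sum_{i\ge2}c_i(\varrho/R)^{\lambda_i}\varphi_i(\vartheta),
    \qquad
    \|U(\xi+\varrho\,\cdot)\|_{\mathcal C\cap\mathbb S^{d-1}}
    \lesssim(\varrho/R)^{\lambda_2}s'F(s').
  \]
  The extension of $|U|$ by zero is subharmonic. Hence
  $|U|\lesssim(s/s')^{\lambda_2}s'F(s')$ in $\Omega(\xi,2As)$. Since
  $w-\bar w=U/\phi$ and $\Omega(x,s)\subset\Omega(\xi,2s)$, Lemma
  \ref{lem:phi}(d) gives \eqref{eq:onecone}.
\end{proof}

We now prove our substitute for $H^2$-regularity. Put
\[
  \D w:=k|\nabla w|+\phi|\nabla^2w|.
\]
The basic estimate is $\|\D(v/\phi)\|\lesssim\|\Delta v\|$ for
$v\in V$. It is the case $h=H$ of the following weighted version, which
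is needed for the stability of \eqref{eq:method}.

\begin{theorem}\label{thm:quotient}
  Let $0<h\le H$ be functions on $\bar\Omega$ with Lipschitz constant
  at most one, and let $m:=k_h/k_H$. For $v\in V$, $g:=-\Delta v$, and
  $w:=v/\phi$ the estimate
  \begin{align}\label{eq:quotient}
    \|m^{-1/2}\D w\|\lesssim\|m^{-1/2}g\|
  \end{align}
  holds with a constant independent of $h$ and $H$.
\end{theorem}

\begin{proof}
  We have $\phi\Delta w=\psi w-g-2\nabla\phi\cdot\nabla w$. On each
  ball $B(x,\delta(x)/2)$ the functions $\phi$, $k$, and $m$ are
  constant up to fixed factors. By the interior $H^2$-estimate on these
  balls it suffices to prove \eqref{eq:quotient} with
  $k|\nabla w|+\psi|w|$ in place of $\D w$. In terms of the Green
  function $G$ of $\Omega$, this quantity is at most
  $\int_\Omega\mathcal K(x,x')|g(x')|\,dx'$, where
  \[
    \mathcal K(x,x'):=k(x)\Big|\nabla_x\frac{G(x,x')}{\phi(x)}\Big|
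    +\psi(x)\frac{G(x,x')}{\phi(x)}.
  \]
  Thus we have to show that the kernel
  $\mathcal K_m(x,x'):=m(x)^{-1/2}\mathcal K(x,x')\,m(x')^{1/2}$
  defines a bounded operator in $L^2(\Omega)$. Write $R:=|x-x'|$. We
  use the bounds
  \begin{align}\label{eq:green}
    G(x,x')\lesssim R^{2-d}\big(1+\delta(x)/R\big)^{1/2},\qquad
    \mathcal K\lesssim\delta(x)^{-1}|\nabla_xG|+\delta(x)^{-2}G.
  \end{align}
  The first follows by comparison with the fundamental solution if
  $d\ge3$. If $d=2$, we compare with the Green function of the exterior
  of a disc in $\R^2\setminus\Omega$ whose radius and distance to $x$
  are $\sim\delta(x)$. The second follows from Lemma \ref{lem:phi}(a).

  For $R\le\delta(x)/2$, \eqref{eq:green} and the interior gradient
  estimate give $\mathcal K_m\lesssim\delta(x)^{-1/2}R^{1/2-d}$. This
  part of the operator is dominated by the Hardy--Littlewood maximal
  operator $\mathcal M$. In the rest of the proof let $R>\delta(x)/2$.

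  \emph{Step 1: the weight.} Define
  $m_t:=k_{\max(h,t)}/k_{\max(H,t)}$, so that $m_0=m$. Distinguishing
  the positions of $h$ and $H$ relative to $[s,t]$, we find at each
  point
  \begin{align}\label{eq:clamp}
    m_s/m_t=k_{h'}/k_{H'}\qquad\text{for }0\le s\le t,
  \end{align}
  where $h'\le H'$ are the points of $[s,t]$ nearest to $h$ and $H$.
  For $s=0$ and $t=R$, Lemma \ref{lem:phi}(b) and the monotonicity of
  $\Phi$ give
  \[
    \frac{m}{m_R}\sim\frac{k_{\max(h',r)}}{k_{\max(H',r)}}
    \le\frac{\max(H',r)}{\max(h',r)}\le1+\frac Rr.
  \]
  Moreover $m_R(x)\sim m_R(x')$ by Lemma \ref{lem:phi}(a), because
  $\max(\delta,h,R)$ and $\max(\delta,H,R)$ are at least $R$ and have
  Lipschitz constant at most one. Therefore
  \begin{align}\label{eq:mx'}
    m(x')\lesssim\big(1+R/r(x')\big)\,m_R(x).
  \end{align}

  \emph{Step 2: the kernel.} With $b_R:=(1+R/r)^{1-\epsilon}$ we claim
  that
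  \begin{align}\label{eq:kernel}
    \mathcal K(x,x')\lesssim R^{-d}\,b_R(x)\,\big(m(x)/m_R(x)\big)^{1/2}.
  \end{align}
  Let $t:=\theta R$, where $\theta>0$ is fixed such that
  $2\theta\diam\Omega\le t_0$ and $(2A+1)\theta\le\frac12$. If
  $\delta(x)>t$, then $\delta(x)\sim R$ and $m(x)\sim m_R(x)$, and
  \eqref{eq:kernel} follows from \eqref{eq:green} and the interior
  gradient estimate.

  Now let $\delta(x)\le t$, so that $\psi(x)=0$. We apply Lemma
  \ref{lem:decay} to $G(\cdot,x')$ and evaluate all weights at $x$.
  Since $G(\cdot,x')\lesssim R^{2-d}$ in $\Omega(x,R/2)$, Lemma
  \ref{lem:phi}(d) gives $F(t)/t\lesssim R^{-d}$. The function
  $U:=G(\cdot,x')-\phi\,G(x,x')/\phi(x)$ is harmonic in $B(x,\delta)$
  and bounded there by $\delta F(\delta)$. With $\rho:=\min(r,t)$ and
  \eqref{eq:decay2} we obtain
  \[
    \mathcal K(x,x')\sim|\nabla U(x)|/\delta\lesssim F(\delta)/\delta
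    \lesssim F(\rho)/\rho.
  \]
  Take $h',H'\in[\rho,t]$ from \eqref{eq:clamp} with $s=\rho$. The
  definition of $F$ implies $F(h')\le(k_{h'}/k_{H'})F(H')$. On
  $[h',H']$ we use the geometric mean of this inequality and
  \eqref{eq:decay1}. On $[\rho,h']$ and $[H',t]$ we use
  \eqref{eq:decay1} alone. The result is
  \[
    F(\rho)\lesssim(\rho/t)^{\epsilon}\,(m_\rho/m_t)^{1/2}F(t).
  \]
  Since $m_\rho\sim m$ by Lemma \ref{lem:phi}(b) and $m_t\sim m_R$,
  the claim \eqref{eq:kernel} follows.

  \emph{Step 3: boundedness.} As $\epsilon\le\frac12$, the estimates
  \eqref{eq:mx'} and \eqref{eq:kernel} yield
  \[
    \mathcal K_m(x,x')\lesssim R^{-d}\,b_R(x)\,b_R(x').
  \]
  The points $\bar x\in\Omega(x,R)$ with $\delta(\bar x)\sim R$ form a
  set of measure $\gtrsim R^d$. For each of them, $x$ and $x'$ lie in
  $B_{\bar x}:=\Omega(\bar x,C\delta(\bar x))$. By Fubini's theorem we
  get for $0\le g_1,g_2\in L^2(\Omega)$
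  \[
    \iint_{R>\delta(x)/2}\mathcal K_m(x,x')g_1(x)g_2(x')\,dx\,dx'\lesssim
    \int_\Omega\prod_{i=1}^2\Big(\delta(\bar x)^{-d}
    \int_{B_{\bar x}}b_{\delta(\bar x)}\,g_i\Big)d\bar x.
  \]
  Choose $q>2$ with $q(1-\epsilon)<2$. The set $\Gamma_{d-2}$ lies in
  finitely many affine subspaces of codimension two, hence
  $\int_{B_{\bar x}}b_{\delta(\bar x)}^q\lesssim\delta(\bar x)^d$. By
  H\"older's inequality the $i$-th factor is
  $\lesssim(\mathcal Mg_i^{q'})^{1/q'}(\bar x)$. Since $q'<2$, the
  maximal theorem bounds the integral by $C\|g_1\|\,\|g_2\|$.
\end{proof}

The quotient $w$ solves the dual problem of \eqref{eq:method}. To see
this we use the identity
\begin{align}\label{eq:aalt}
  a(z,w)=(\nabla z,\nabla(\phi w))-(\nabla\phi,\nabla(zw))+(\psi,zw)
\end{align}
and Green's formula
\begin{align}\label{eq:greenphi}
  (\nabla\phi,\nabla\zeta)=(\psi,\zeta)-(\kappa,\zeta)_\Gamma
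  \quad\forall\zeta\in H^1(\Omega).
\end{align}

\begin{corollary}\label{cor:dual}
  With $g$ and $w$ as in Theorem \ref{thm:quotient}, we have
  $a(z,w)=(z,g)$ for all $z\in H^1(\Omega)$.
\end{corollary}

\begin{proof}
  If $z$ has compact support, \eqref{eq:aalt} and \eqref{eq:greenphi}
  give $a(z,w)=(\nabla z,\nabla v)=(z,g)$. In general we apply this to
  $\zeta_tz$ with $\zeta_t:=\min(1,(\delta/t-1)_+)$ and let $t\to0$.
  The term containing $\nabla\zeta_t$ is bounded by
  $C\int_{\{\delta<2t\}}|z|\,k|\nabla w|$. It tends to zero, and the
  other terms converge, because $k\nabla w\in L^2(\Omega)^d$.
\end{proof}

\section{\label{sec:fem}Discretization with weighted test functions}

For $e\in Y_h$ and smooth $\omega$ we write
$e\nabla(\omega e)=\frac12\nabla(\omega e^2)+\frac12e^2\nabla\omega$
and obtain from \eqref{eq:greenphi}
\begin{align}\label{eq:energy}
  a(e,\omega e)=\int_\Omega\omega\Big(\phi|\nabla e|^2+\frac\psi2e^2\Big)
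  +\frac12\int_\Gamma\omega\kappa e^2
  +\int_\Omega\Big(\phi e\nabla e-\frac{e^2}2\nabla\phi\Big)\cdot\nabla\omega.
\end{align}
The choice $\omega=1$ shows that $a$ is positive definite on $Y_h$.
Hence \eqref{eq:method} is uniquely solvable on every mesh. If
$y\in H^1(\Omega)$, then \eqref{eq:aalt} and \eqref{eq:greenphi} imply
the Galerkin orthogonality
\begin{align}\label{eq:galerkin}
  a(y-z_h,w_h)=0\quad\forall w_h\in Y_h.
\end{align}

The energy in \eqref{eq:energy} degenerates at convex edges and is
singular at concave ones. We compensate for this by a weight which
varies on the larger scale $H:=Kh$. Here $K\ge1$ will be fixed later,
and we assume $\mu K\le1$. Let $m:=k_h/k_H$ as in Theorem
\ref{thm:quotient}. Dependence of constants on $K$ is always indicated.
By Lemma \ref{lem:phi}(a) we have $C_K^{-1}\le m\le C_K$, and each of
the functions $h$, $\delta_h$, $\Phi_h$, $k_h$, $\Phi_H$, $m$ is
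constant on every element up to factors independent of $K$. In local
estimates we therefore treat them as numbers. Note also that
$\|k\|_T\lesssim k_h|T|^{1/2}$ by Lemma \ref{lem:phi}(c), and that
$\delta_h\sim k_h\sim1$ on elements which meet $\supp\psi$.

With $\tau:=\min(\delta,h)=h\delta/\delta_h$ we define
\[
  \E z:=\tau|\nabla z|+\frac h{\delta_h}|z|,\qquad
  \|z\|_h:=\|z\|+\|\tau\nabla z\|.
\]
Then $\|\E z\|\le\|z\|_h$, and Lemma \ref{lem:phi}(a) gives the
pointwise bound
\begin{align}\label{eq:cont}
  |(\phi\nabla z-z\nabla\phi)\cdot\nabla w|\lesssim
  \E z\;\frac{\delta_h}h\,k|\nabla w|.
\end{align}

We need a quasi-interpolant which uses no values close to $\Gamma$. For
each vertex $x_i$ of $\mathcal T_h$ choose a ball $B_i$ of radius
$\sim h(x_i)$ in the patch of $x_i$, at distance $\gtrsim h(x_i)$ from
$\Gamma$, and centered at $x_i$ if $x_i\notin\Gamma$. Let
$\Pi w\in Y_h$ be the piecewise linear function whose value at $x_i$ is
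the mean of $w$ over $B_i$.

We call the closed simplex $T$ an interior element if
$T\cap\Gamma=\emptyset$, and a boundary element otherwise. On interior
elements $\delta\gtrsim h$. Put $T^\circ:=T\cap\{\delta\ge ch\}$, with
$c$ so small that $T^\circ=T$ for interior elements and
$T^\circ\supset T\cap\supp\psi$ for all elements. Cover $T^\circ$ and
the balls $B_i$, $x_i\in T$, by boundedly many balls of radius $\sim h$
at distance $\gtrsim h$ from $\Gamma$, and join these by Harnack
chains. On the resulting set $T^*$ the Poincar\'e inequality holds with
a constant $\lesssim h$. If $\mu\le\mu_1$ with a small
$\mu_1=\mu_1(\Omega,\psi,\sigma)$, then the sets $T^*$ have bounded
overlap, and the values of $h$, $m$, $\delta$, $\phi$, $k$ on $T^*$ are
comparable with those of $h$, $m$, $\delta_h$, $\Phi_h$, $k_h$ on $T$.
The operator $\Pi$ reproduces constants, and on interior elements it
reproduces affine functions. Hence
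\begin{align}
  \|\Pi w\|_T+h\|\nabla\Pi w\|_T&\lesssim\|w\|_{T^*}
  &&\text{for all }T,\label{eq:pi0}\\
  \|w-\Pi w\|_{T^\circ}+h\|\nabla\Pi w\|_T&\lesssim h\|\nabla w\|_{T^*}
  &&\text{for all }T,\label{eq:pi1}\\
  \|w-\Pi w\|_T+h\|\nabla(w-\Pi w)\|_T&\lesssim h^2\|\nabla^2w\|_{T^*}
  &&\text{for interior }T.\label{eq:pi2}
\end{align}

\begin{lemma}\label{lem:interp}
  Let $\mu\le\mu_1$, $z\in H^1(\Omega)$, and $w=v/\phi$ with $v\in V$.
  Then
  \[
    |a(z,w-\Pi w)|\lesssim\|m^{1/2}\E z\|\,\|m^{-1/2}\D w\|.
  \]
\end{lemma}

\begin{proof}
  We first show that
  \[
    \Big\|\frac{\delta_h}h\,k\nabla(w-\Pi w)\Big\|_T\lesssim\|\D w\|_{T\cup T^*}.
  \]
  On interior elements $\delta_hk\sim\phi$, and \eqref{eq:pi2} applies.
  On boundary elements $\delta_h\sim h$ and $\nabla\Pi w$ is constant,
  so that \eqref{eq:pi1} gives
  $\|k\nabla\Pi w\|_T\lesssim k_h\|\nabla\Pi w\|_T\lesssim\|k\nabla w\|_{T^*}$.

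  If $T$ meets $\supp\psi$, then \eqref{eq:pi1} also yields
  \[
    |(\psi z,w-\Pi w)_T|\lesssim h\|z\|_T\|\nabla w\|_{T^*}
    \lesssim\|\E z\|_T\|\D w\|_{T^*}.
  \]
  We conclude with \eqref{eq:cont} and the Cauchy--Schwarz inequality.
\end{proof}

In the next two lemmas, $z\in H^1(\Omega)$ and $e\in Y_h$ are related
by
\begin{align}\label{eq:proj}
  a(e,w_h)=a(z,w_h)\quad\forall w_h\in Y_h.
\end{align}

\begin{lemma}\label{lem:energy}
  If \eqref{eq:proj} holds, then
  \[
    \mathcal N^2:=\|m^{1/2}h\nabla e\|^2+\|m^{1/2}h^{1/2}e\|_\Gamma^2
    \le CK^{-1}\|m^{1/2}e\|^2+C_K\|z\|_h^2.
  \]
\end{lemma}

\begin{proof}
  The function $H$ has Lipschitz constant at most one. Thus $H$ and
  $\Phi_H$ are constant up to fixed factors on the sets
  $\Omega(x,H(x)/2)$. A partition of unity subordinate to such sets
  provides a smooth function $\omega$ with
  \[
    \omega\sim H^2/\Phi_H,\qquad
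    |\nabla^j\omega|\lesssim H^{-j}\omega\quad(1\le j\le p+1).
  \]
  From $\Phi_h/\Phi_H=m\delta_h/\delta_H$ and
  $K^{-1}\le\delta_h/\delta_H\le1$ we get
  \begin{align}\label{eq:omega}
    Kh^2m\lesssim\omega\Phi_h\lesssim H^2m,\qquad
    \omega k_h\lesssim Hm,\qquad
    \omega k_h\sim Khm\ \text{ on }\Gamma.
  \end{align}
  In particular,
  \[
    K\mathcal N^2\lesssim Q^2:=\int_\Omega\omega\Phi_h|\nabla e|^2
    +\int_\Gamma\omega k_he^2.
  \]

  Every element contains a ball of radius $\sim h$ on which
  $\phi\sim\Phi_h$. By Hopf's barrier argument for the superharmonic
  function $\phi$, every boundary face contains a $(d-1)$-dimensional
  ball of radius $\sim h$ on which $\kappa\gtrsim k_h$. Since $e$ is a
  piecewise polynomial, the sum of the first two integrals in
  \eqref{eq:energy} is $\gtrsim Q^2$.

  Let $I_h$ be the Lagrange interpolant and
  $s:=\omega e-I_h(\omega e)$. As $\nabla^{p+1}e=0$ on $T$, the Leibniz
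  rule and inverse inequalities give
  \[
    h^{-1}\|s\|_{L^\infty(T)}+\|\nabla s\|_{L^\infty(T)}
    \lesssim\omega H^{-1}\|e\|_{L^\infty(T)}.
  \]
  Consequently, both $|a(e,s)|$ and the last integral in
  \eqref{eq:energy} are bounded by a multiple of
  \[
    \sum_T\frac\omega H\Big(\Phi_h\|\nabla e\|_T\|e\|_T+k_h\|e\|_T^2\Big)
    \lesssim Q\|m^{1/2}e\|+\|m^{1/2}e\|^2.
  \]
  Here we used $\int_Tk\lesssim k_h|T|$, $h\psi\lesssim k_h$, and
  \eqref{eq:omega}. Furthermore,
  \[
    \Big\|\frac{\delta_h}h\,k\nabla I_h(\omega e)\Big\|_T
    +\|\psi I_h(\omega e)\|_T
    \lesssim\Big(\frac{\omega\Phi_h}{h^2}+\omega k_h\Big)\|e\|_T\le C_K\|e\|_T,
  \]
  so that $|a(z,I_h(\omega e))|\le C_K\|z\|_h\|m^{1/2}e\|$ by
  \eqref{eq:cont}. Because of \eqref{eq:proj} we have
  $a(e,\omega e)=a(z,I_h(\omega e))+a(e,s)$. Young's inequality now
  gives $Q^2\le C\|m^{1/2}e\|^2+C_K\|z\|_h^2$, which proves the lemma.
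\end{proof}

\begin{lemma}\label{lem:stab}
  There is $\mu_0\in(0,1]$, depending only on $\Omega$, $\psi$,
  $\sigma$, and $p$, such that $\mu\le\mu_0$ and \eqref{eq:proj} imply
  $\|e\|\lesssim\|z\|_h$.
\end{lemma}

\begin{proof}
  Let $v\in V$ solve $-\Delta v=g:=me$, and let $w:=v/\phi$. By
  Corollary \ref{cor:dual} and \eqref{eq:proj},
  \[
    \|m^{1/2}e\|^2=a(e,w)=a(e-z,w-\Pi w)+(z,me).
  \]
  Lemma \ref{lem:interp} and Theorem \ref{thm:quotient} yield
  \begin{align}\label{eq:duality}
    \|m^{1/2}e\|\le C\|m^{1/2}\E e\|+C_K\|z\|_h.
  \end{align}
  For $M\ge1$ we have
  \[
    \E e\le h|\nabla e|+M^{-1}|e|+1_{\{\delta\le Mh\}}|e|.
  \]
  Assume $\mu M\le\frac12$. Let $\delta(x)\le Mh(x)$, and let
  $\xi\in\Gamma$ be nearest to $x$. On the segment from $x$ to $\xi$
  the functions $h$ and $m$ vary by at most a factor $C_M$, which does
  not depend on $K$, and the segment meets at most $C_M$ elements. We
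  bound $|e(x)|$ by $|e(\xi)|$ plus the integral of $|\nabla e|$ along
  the segment, apply inverse inequalities, and sum over the elements.
  Each element and each boundary face is used at most $C_M$ times, and
  so
  \[
    \|m^{1/2}e\|_{\{\delta\le Mh\}}\le C_M\mathcal N.
  \]
  Inserting this and Lemma \ref{lem:energy} into \eqref{eq:duality}, we
  arrive at
  \[
    \|m^{1/2}e\|\le\big(CM^{-1}+C_MK^{-1/2}\big)\|m^{1/2}e\|+C_{M,K}\|z\|_h.
  \]
  We fix first $M$ and then $K$ such that the factor in parentheses is
  at most $\frac12$, and we set $\mu_0:=\min(\mu_1,1/(2M),1/K)$. The
  assertion follows since $m\ge C_K^{-1}$.
\end{proof}

It remains to remove the gradient from the norm $\|\cdot\|_h$. Define
\begin{align}\label{eq:osc}
  \|f\|_{-1,h}:=\sup_{0\ne v\in H^1_0(\Omega)}
  \frac{(f,v)}{\|h^{-1}\nabla v\|+\|h^{-2}v\|},\qquad
  \osc_h(f):=\inf_{f_h}\|f-f_h\|_{-1,h},
\end{align}
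where $f_h$ runs through the possibly discontinuous piecewise
polynomials of degree $p$. Clearly $\osc_h(f)\le\|h^2f\|$ for
$f\in L^2(\Omega)$, and $\osc_h(f)\lesssim h\|f\|_{H^{-1}(\Omega)}$ if
$h$ is constant.

\begin{lemma}\label{lem:residual}
  Let $\mu\le1$. If $y\in H^1(\Omega)$ satisfies $-\Delta y=f$, then
  \[
    \|y-\chi\|_h\lesssim\|y-\chi\|+\osc_h(f)\quad\forall\chi\in Y_h.
  \]
\end{lemma}

\begin{proof}
  Let $z:=y-\chi$. We test $-\Delta z=f+\Delta\chi$ with
  $\tau^2z\in H^1_0(\Omega)$. Since $|\nabla\tau|\le1$ and $\tau\le h$,
  this gives
  \[
    \|\tau\nabla z\|\lesssim\|z\|+\|f+\Delta\chi\|_{-1,h}.
  \]
  So it suffices to show that $\mathcal R:=f_h+\Delta\chi$ satisfies
  $\|\mathcal R\|_{-1,h}\lesssim Z:=\|z\|+\|f-f_h\|_{-1,h}$ for every
  $f_h$. We use the bubble function technique, see \cite{Verf}. There
  are polynomials $q_T$ on the elements and $q_S$ on the interior faces
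  with $(\mathcal R,v)=\sum_T(q_T,v)_T+\sum_S(q_S,v)_S$. The trace
  inequality gives $\|\mathcal R\|_{-1,h}\lesssim\rho_1+\rho_2$, where
  \[
    \rho_1^2:=\sum_Th^4\|q_T\|_T^2,\qquad\rho_2^2:=\sum_Sh^3\|q_S\|_S^2.
  \]
  On the other hand, for $b\in C_c^\infty(\Omega)$,
  \[
    (\mathcal R,b)=(f_h-f,b)-(z,\Delta b)\le
    Z\big(\|\Delta b\|+\|h^{-1}\nabla b\|+\|h^{-2}b\|\big).
  \]
  Let $\zeta_T,\zeta_S\ge0$ be scaled copies of a smooth bump function.
  Their supports are balls of radius $\sim h$, lying in the interior of
  $T$, or centered at the barycenter of $S$ and meeting no other face.
  The choice $b=\sum_T(\diam T)^4\zeta_Tq_T$ yields
  $\rho_1^2\lesssim Z\rho_1$. The choice
  $b=\sum_S(\diam S)^3\zeta_Sq_S$, with $q_S$ extended constantly in
  the normal direction, yields $\rho_2^2\lesssim(Z+\rho_1)\rho_2$.
\end{proof}

\begin{theorem}\label{thm:main}
  Let $\Omega\subset\R^d$, $d\ge2$, be a Lipschitz polytope, and let
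  $\mathcal T_h$ satisfy \eqref{eq:mesh} with $\mu\le\mu_0$. For all
  $f\in H^{-1}(\Omega)$ and $u\in L^2(\Gamma)$, the solutions of
  \eqref{eq:veryweak} and \eqref{eq:method} satisfy
  \[
    \|y-z_h\|_{L^2(\Omega)}\le
    C\Big(\inf_{\chi\in Y_h}\|y-\chi\|_{L^2(\Omega)}+\osc_h(f)\Big).
  \]
  The constants $\mu_0>0$ and $C$ depend only on $\Omega$, $\psi$,
  $\sigma$, and $p$.
\end{theorem}

\begin{proof}
  On a fixed mesh both sides depend continuously on $u\in L^2(\Gamma)$.
  Hence we may assume $u\in H^{1/2}(\Gamma)$, so that
  $y\in H^1(\Omega)$. For $\chi\in Y_h$, \eqref{eq:galerkin} shows that
  $e=z_h-\chi$ and $z=y-\chi$ satisfy \eqref{eq:proj}. Lemmas
  \ref{lem:stab} and \ref{lem:residual} give
  $\|z_h-\chi\|\lesssim\|y-\chi\|+\osc_h(f)$, and the triangle
  inequality completes the proof.
\end{proof}

The condition $\mu\le\mu_0$ costs only a constant factor in the number
of unknowns. Indeed, every shape-regular mesh satisfies \eqref{eq:mesh}
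with some $\mu$ if $h$ interpolates the local element sizes linearly.
After $j$ uniform refinements, $2^{-j}h$ is a mesh size function with
$\sigma$ independent of $j$. So Theorem \ref{thm:main} applies after a
bounded number of refinements.

\section{Convergence orders and their optimality}

Besides quasi-uniform meshes we consider boundary concentrated meshes
with
\begin{align}\label{eq:graded}
  h(x)=\mu_0\,\eta^{1/3}\max(\delta(x),\eta)^{2/3},\qquad0<\eta\le1.
\end{align}
This function has Lipschitz constant at most $\mu_0$. Such meshes are
obtained by bisecting the elements of a suitable initial mesh until
$\diam T\le\min_Th$. Since $h$ has Lipschitz constant at most one, the
locality of the conforming closure \cite{Stev} ensures that $\sigma$ is
independent of $\eta$ and $\mu_0$.

\begin{corollary}\label{cor:rates}
  On quasi-uniform meshes the solution of \eqref{eq:method} satisfies
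  \eqref{eq:half}. On the meshes \eqref{eq:graded} it satisfies
  \eqref{eq:Nrate}, provided that $f\in L^2(\Omega)$.
\end{corollary}

\begin{proof}
  In both cases $h\sim\eta^{1-\alpha}\delta_\eta^\alpha$, with
  $\alpha=0$ and $\eta=h$ in the first case and $\alpha=\frac23$ in the
  second. Split $y=y_u+y_f$, where $y_u$ is harmonic and
  $y_f\in H^1_0(\Omega)$. By Dahlberg's theorem \cite{Dahl77,Dahl79},
  the nontangential maximal function of $y_u$ is bounded in
  $L^2(\Gamma)$ by $C\|u\|_\Gamma$. Together with interior estimates
  this gives
  \begin{align}\label{eq:strips}
    \|y_u\|_{\{\delta<t\}}+t^2\|\nabla^2y_u\|_{\{t<\delta<2t\}}
    \lesssim t^{1/2}\|u\|_\Gamma\quad\forall t>0.
  \end{align}
  For boundary elements, $T\cup T^*$ lies in $\{\delta\lesssim\eta\}$,
  and we use \eqref{eq:pi0}. For interior elements, $T^*$ lies in
  $\{\delta\gtrsim\eta\}$, and we use \eqref{eq:pi2}. Since
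  $4\alpha<3$, summation over dyadic $t$ yields
  \[
    \|y_u-\Pi y_u\|^2\lesssim
    \Big(\eta+\sum_{t=2^{-j}\gtrsim\eta}\eta^{4-4\alpha}t^{4\alpha-3}\Big)\|u\|_\Gamma^2
    \lesssim\eta\|u\|_\Gamma^2.
  \]
  On quasi-uniform meshes, the best approximation error of $y_f$ and
  $\osc_h(f)$ are both $\lesssim h\|f\|_{H^{-1}(\Omega)}$. Theorem
  \ref{thm:main} then gives \eqref{eq:half}.

  If $f\in L^2(\Omega)$, Hardy's inequality and interior estimates show
  that $y_f$ satisfies \eqref{eq:strips} with $\|f\|$ in place of
  $\|u\|_\Gamma$. On the meshes \eqref{eq:graded} we also have
  $\osc_h(f)\lesssim\eta^{2/3}\|f\|$. Thus
  $\|y-z_h\|\lesssim\eta^{1/2}(\|f\|+\|u\|_\Gamma)$. Finally, since
  $2d/3>1$,
  \[
    N\sim\int_\Omega h^{-d}\sim\eta^{-d/3}\int_\Omega\delta_\eta^{-2d/3}
    \sim\eta^{1-d},
  \]
  and \eqref{eq:Nrate} follows.
\end{proof}

Additional regularity is exploited without any change of the method. On
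quasi-uniform meshes, Theorem \ref{thm:main} gives
\[
  \|y-z_h\|\lesssim h^s\|y\|_{H^s(\Omega)}+\osc_h(f),\qquad0\le s\le p+1.
\]
For instance, $u\in H^t(\Gamma)$ with $0<t<1$ and $f\in L^2(\Omega)$
imply $y\in H^{t+1/2}(\Omega)$, see \cite{JK95}. The order is then
$t+\frac12$, whatever the angles of $\Omega$.

The next lemma shows that \eqref{eq:Nrate} cannot be improved by any
method whose output lies in a fixed space of dimension $N$.

\begin{lemma}
  For every subspace $X\subset L^2(\Omega)$ of dimension $N\ge1$ there
  is $0\ne u\in L^2(\Gamma)$ such that the solution $y$ of
  \eqref{eq:veryweak} with $f=0$ satisfies
  \[
    \inf_{\chi\in X}\|y-\chi\|\gtrsim N^{-1/(2d-2)}\|u\|_\Gamma.
  \]
\end{lemma}

\begin{proof}
  Choose coordinates such that a flat piece of $\Gamma$ lies in
  $\{x_d=0\}$. There are $N+1$ disjoint half balls $\Omega(\xi_j,t)$
  centered on this piece, with $t\sim N^{-1/(d-1)}$. For a fixed bump
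  function $\zeta$ on the unit ball let
  \[
    v:=\sum_jc_j\,x_d\,\zeta\big((x-\xi_j)/t\big)\in V,\qquad u:=\partial_nv.
  \]
  We can choose $(c_j)\ne0$ such that $y$ is orthogonal to $X$. Then
  the infimum equals $\|y\|$. By scaling,
  $\|\Delta v\|\lesssim t^{-1/2}\|u\|_\Gamma$, and \eqref{eq:veryweak}
  gives $\|u\|_\Gamma^2=(y,\Delta v)\lesssim t^{-1/2}\|y\|\,\|u\|_\Gamma$.
\end{proof}

\section{Approximate weight functions}

In practice $\phi$ and $\kappa$ have to be computed. Given
$\tilde\phi\in H^1_0(\Omega)$ and $\tilde\kappa\in L^2(\Gamma)$, let
$\tilde z_h$ be defined by \eqref{eq:method} with these functions in
place of $\phi$ and $\kappa$. Put $\underline h:=\min(1,\min h)$.

\begin{lemma}\label{lem:perturb}
  There are constants $\beta,c>0$ such that, if
  \[
    \|\phi-\tilde\phi\|_{H^1(\Omega)}+\|\kappa-\tilde\kappa\|_\Gamma
    \le\varepsilon\le c\,\underline h^\beta,
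  \]
  then $\tilde z_h$ is uniquely defined and
  \[
    \|z_h-\tilde z_h\|_{H^1(\Omega)}\lesssim\varepsilon\,\underline h^{-2\beta}
    \left(\|f\|_{H^{-1}(\Omega)}+\|u\|_\Gamma\right).
  \]
\end{lemma}

\begin{proof}
  Iterating the doubling property in Lemma \ref{lem:phi}(a), we get
  $\Phi_h\gtrsim\underline h^{\beta_0}$ for some $\beta_0>0$. Let
  $\beta:=\beta_0+d/2$. From \eqref{eq:energy} with $\omega=1$, the
  Poincar\'e inequality, and an inverse inequality we obtain
  \[
    a(e,e)\gtrsim\underline h^{\beta_0}\|e\|_{H^1(\Omega)}^2\gtrsim
    \underline h^{\beta}\|e\|_{H^1(\Omega)}\|e\|_{W^{1,\infty}(\Omega)}
    \quad\forall e\in Y_h.
  \]
  The perturbation of $a(z,w)$ is
  $\lesssim\varepsilon\|z\|_{H^1(\Omega)}\|w\|_{W^{1,\infty}(\Omega)}$.
  For small $c$ the perturbed form therefore satisfies the same lower
  bound. With $Z:=\|f\|_{H^{-1}(\Omega)}+\|u\|_\Gamma$, the right hand
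  side of \eqref{eq:method} is $\lesssim Z\|w_h\|_{W^{1,\infty}(\Omega)}$,
  and its perturbation is
  $\lesssim\varepsilon Z\|w_h\|_{W^{1,\infty}(\Omega)}$. Hence
  $\|z_h\|_{H^1(\Omega)}\lesssim\underline h^{-\beta}Z$. Subtracting the
  two discrete equations and testing with $z_h-\tilde z_h$ gives the
  assertion.
\end{proof}

The flux can be recovered from $\tilde\phi$ by a difference quotient.
For small $t>0$ and $\xi\in\Gamma$ let
\begin{align}\label{eq:kappatilde}
  \tilde\kappa(\xi):=\begin{cases}
    t^{-1}\tilde\phi(\xi-tn(\xi))&\text{if }r(\xi)\ge t^{1/2},\\
    0&\text{otherwise.}\end{cases}
\end{align}

\begin{lemma}\label{lem:flux}
  There is $\gamma\in(0,\frac12]$ such that, for all sufficiently small
  $t$, the bound $\|\phi-\tilde\phi\|_{H^1(\Omega)}\le t$ implies
  $\|\kappa-\tilde\kappa\|_\Gamma\lesssim t^\gamma$.
\end{lemma}

\begin{proof}
  Let $r(\xi)\ge t^{1/2}$. Odd reflection in a half ball of radius
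  $\sim r(\xi)$ and Lemma \ref{lem:phi}(b) give
  $|\nabla^2\phi|\lesssim\Phi(\xi,r(\xi))/r(\xi)^2\sim\kappa(\xi)/r(\xi)$
  on the segment from $\xi$ to $\xi-tn$. Hence
  \[
    |\kappa(\xi)-t^{-1}\phi(\xi-tn)|\lesssim t^{1/2}\kappa(\xi).
  \]
  Integration along these segments shows that replacing $\phi$ by
  $\tilde\phi$ changes the difference quotient in $L^2(\Gamma)$ by
  $\lesssim t^{-1/2}\|\nabla(\phi-\tilde\phi)\|\le t^{1/2}$.

  The remaining part of $\Gamma$ has measure $\lesssim t^{1/2}$. The
  function $\kappa$ is a superposition of Poisson kernels with poles in
  $\supp\psi$, so it belongs to $L^q(\Gamma)$ for some $q>2$ by
  \cite{Dahl77}. H\"older's inequality completes the proof.
\end{proof}

For $d\in\{2,3\}$ and every degree $\ell\ge2$, B\u{a}cu\c{t}\u{a},
Nistor, and Zikatanov \cite{BNZ05,BNZ07}, see also \cite{BMN},
construct finite element spaces $S_j\subset H^1_0(\Omega)$ of degree
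$\ell$ on graded meshes, with $\dim S_j\sim2^{dj}$, such that the
Galerkin approximation $\phi_j\in S_j$ of $\phi$ satisfies
\begin{align}\label{eq:bnz}
  \|\phi-\phi_j\|_{H^1(\Omega)}\le C_\ell(\dim S_j)^{-\ell/d}\|\psi\|_{H^{\ell-1}(\Omega)}.
\end{align}
As $\psi$ is smooth, $\ell$ is at our disposal.

\begin{corollary}\label{cor:computable}
  Let $d\in\{2,3\}$ and $L,\vartheta>0$. One can choose
  $\tilde\phi=\phi_j$ with $\dim S_j\le C\underline h^{-\vartheta}$ and
  $\tilde\kappa$ from \eqref{eq:kappatilde} such that
  \[
    \|z_h-\tilde z_h\|_{L^2(\Omega)}\le C\underline h^L
    \left(\|f\|_{H^{-1}(\Omega)}+\|u\|_{L^2(\Gamma)}\right),
  \]
  where $C$ depends also on $L$ and $\vartheta$. In particular,
  \eqref{eq:half} and \eqref{eq:Nrate} hold for $\tilde z_h$ on the
  respective meshes, with $o(N)$ additional unknowns.
\end{corollary}

\begin{proof}
  Let $t:=c'\underline h^{(L+2\beta)/\gamma}$ with a small constant
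  $c'$, and fix $\ell\ge2$ with $\vartheta\ell/d\ge(L+2\beta)/\gamma$. By
  \eqref{eq:bnz} the accuracy $t$ is reached with
  $\dim S_j\le C\underline h^{-\vartheta}$. Lemmas \ref{lem:flux} and
  \ref{lem:perturb} give the estimate. For the last claim we take $L=1$
  and $\vartheta=\frac12$ and use Corollary \ref{cor:rates}, noting
  that $N\gtrsim\underline h^{-1}$ on both families of meshes.
\end{proof}

The complete procedure consists of three steps.
\begin{enumerate}
\item Choose $\psi$ and compute a high order approximation
  $\tilde\phi$ of the solution of $-\Delta\phi=\psi$, $\phi|_\Gamma=0$,
  on a sufficiently graded mesh.
\item Compute $\tilde\kappa$ from \eqref{eq:kappatilde}.
\item Find $\tilde z_h\in Y_h$ such that, for all $w_h\in Y_h$,
  \[
    (\tilde\phi\nabla\tilde z_h-\tilde z_h\nabla\tilde\phi,\nabla w_h)_\Omega
    +(\psi\tilde z_h,w_h)_\Omega
    =(f,\tilde\phi w_h)_\Omega+(\tilde\kappa u,w_h)_\Gamma.
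  \]
\end{enumerate}
The first two steps do not involve $f$ or $u$, and they depend on
$\mathcal T_h$ only through the required accuracy. For $d>3$, Lemmas
\ref{lem:perturb} and \ref{lem:flux} still apply, but we do not claim
the bound on the cost of the first step. We also leave open whether
Theorem \ref{thm:quotient} extends to arbitrary Lipschitz domains; its
proof uses that $\Gamma$ is flat outside a set of codimension two.

\end{document}
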